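\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ze}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Inscribed Simplices and the Index Theorem]{Inscribed Simplices and a Short Proof of the Noncommutative Index Theorem for Disordered Topological Insulators and Superconductors}
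\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the index theorems of Katsura and Koma for free fermions on $\ze^d$, in all dimensions and all ten symmetry classes. The index and the Chern number are written as the same weighted sum of volumes of simplices. For the index the vertices lie on the unit sphere, and for the Chern number they lie at the corners of the unit cube. The weighted simplices cover the ball and the cube with the same constant multiplicity, which proves the index formula. No average over the position of the Dirac operator, no trace per unit volume and no K-theory is used. All the $\ze_2$ and $2\ze$ entries of the periodic table follow from one antiunitary operator. We assume only a nonuniform exponential decay of the Fermi projection, so that mobility gaps are covered as well as spectral gaps.
\end{abstract}

\maketitle
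\tableofcontents

\section{Introduction}

An insulator or superconductor of free fermions can carry a quantized number which survives every deformation that keeps the gap and the symmetry. The Hall conductance is the oldest example \cite{TKNN}. The possible values in each dimension and each of the ten symmetry classes \cite{AZ} form the periodic table \cite{KitaevPT,RSFL}. In a disordered sample these numbers must be defined in real space, and there are two ways to do so. One is the index of an operator built from the Fermi projection and a Dirac operator. The other is a trace of commutators, the Chern number. The noncommutative index theorem says that the two agree.

In two dimensions the theorem was derived from Connes' area formula \cite{Connes} in \cite{BES,ASS}, and without ergodicity in \cite{EGS}. Ergodic systems in higher dimensions were treated in \cite{PLB,PSB}. Katsura and Koma \cite{KK} proved it for a single sample in every dimension, and also obtained the $\ze_2$ and $2\ze$ indices of the table. These proofs of the index formula share one route. The centre of the Dirac operator is averaged over space, the average is evaluated by a geometric identity, and the outcome is a trace per unit volume. For a single sample this takes cutoffs, exchanges of limits, and a further argument which leads back to an ordinary trace. The recent work of Martinian and Stoiber \cite{MS} allows curved half-spaces, but for the standard ones it also adapts the argument for the trace per unit volume.

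A second line of work regards the Chern number as the pairing of a closed chain, made from the Fermi projection, with a cochain. This goes back to Kitaev \cite[Appendix C]{Kitaev}, with antecedents in \cite{Connes,Roe}. Ludewig and Thiang \cite{LT} combined it with algebraic K-theory to prove quantization for operators of finite propagation. Closest to us in method is the note of Drouot \cite{Drouot}, who attributes its proof to Claude Opus 5.5. It writes the Chern number in even dimensions as a sum of volumes of simplices, and uses a prism homotopy to compare the Chern numbers of different families of half-spaces. The Fredholm index is not part of that comparison.

Our observation is that the index itself is such a sum, with the centre of the Dirac operator held fixed. Its simplices are inscribed in the unit sphere. They are so flat that the sum of their volumes converges absolutely, and we may therefore compute it by counting the simplices that cover a given point. Because the chain is closed, the count is the same at every interior point of the ball, and it equals the corresponding count in the cube, which is the Chern number. The constant in the index theorem is thus the volume of the unit ball. One computation serves both parities of $d$.

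The symmetry classes are examined one at a time in \cite{KK}, and by several different Kramers arguments in \cite{GSB}. A uniform treatment by Kasparov theory is given in \cite{BCR}. We use instead one antiunitary operator, whose signs depend only on an integer modulo $4$.

Sections~\ref{sec:model} and \ref{sec:results} contain the setting and the statements. The index formulas are proved in Sec.~\ref{sec:formula}, the table is derived in Sec.~\ref{sec:table}, and stability is proved in Sec.~\ref{sec:homotopy}. The two appendices supply the gamma matrices and the convergence estimates. No result of the papers discussed above is used in the proofs.

\section{Tight-Binding Models on $\ze^d$}
\label{sec:model}

For an operator $Q$ on $\ell^2(\ze^d,\co^M)$, $d\ge1$, we write $Q(x,y)$ for its $M\times M$ blocks. A Hamiltonian is a bounded self-adjoint operator $H$ of finite range, that is, $H(x,y)=0$ for large $|x-y|$. Let $P$ be its spectral projection for $(-\infty,E_{\rm F})$, and put
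\[
U=1-2P,\qquad R(z)=(z-H)^{-1},\qquad \langle x\rangle=1+|x|.
\]
The letter $C$ denotes constants which may change from line to line.

\begin{ass}
\label{ass}
The Fermi level $E_{\rm F}$ is not an eigenvalue of $H$, and there are $C,\kappa>0$ and $\nu\ge0$ such that
\begin{equation}
\label{decay}
\|U(x,y)\|\le C\langle x\rangle^{\nu}e^{-\kappa|x-y|}\qquad\text{for all }x,y\in\ze^d.
\end{equation}
\end{ass}

Since $\|U(x,y)\|\le1$, we may raise the right-hand side of \eqref{decay} to any power in $(0,1)$. Hence we can and do take $(d+1)\nu<1$.

\begin{rem}
(i) The Combes--Thomas estimate \cite{CT}, \cite[Chapter 10]{AW} states that $\|R(z)(x,y)\|\le Ce^{-\kappa|x-y|}$, uniformly for $z$ in a compact subset of the resolvent set. If $E_{\rm F}$ lies in a spectral gap, then
\begin{equation}
\label{riesz}
P=\frac1{2\pi i}\oint R(z)\,dz
\end{equation}
for a contour in the resolvent set around the spectrum below $E_{\rm F}$. Thus Assumption~\ref{ass} holds with $\nu=0$.

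(ii) The hypothesis of \cite{KK} is $\sup_{\varepsilon>0}\|R(E_{\rm F}+i\varepsilon)(x,y)\|\le Ce^{-|x-y|/\xi_0}$. By the Schur test it makes $\|R(E_{\rm F}+i\varepsilon)\|$ bounded in $\varepsilon$, and so it places $E_{\rm F}$ in a spectral gap. It therefore implies Assumption~\ref{ass}.

(iii) The bound \eqref{decay} also holds in a mobility gap. If $\mathbb E\|P(x,y)\|\le Ce^{-2\kappa|x-y|}$ as in \cite{AG}, then $\sum_{x,y}\langle x\rangle^{-d-1}e^{\kappa|x-y|}\|P(x,y)\|$ has finite expectation. This gives \eqref{decay} almost surely.
\end{rem}

\subsection{Symmetry Transformations}

As in \cite{KK}, symmetries act on $\co^M$, in the same way at each site. A time-reversal symmetry is an antiunitary $\Theta$ with $\Theta H=H\Theta$ and $\Theta^2=\pm1$. A particle-hole symmetry is an antiunitary $\Xi$ with $\Xi H=-H\Xi$ and $\Xi^2=\pm1$. A chiral symmetry is a self-adjoint unitary $S$ with $SH=-HS$. When all three are present, $\Xi=S\Theta$. When $\Xi$ or $S$ is present, $E_{\rm F}=0$. Thus $\Theta$ commutes with $U$, whereas $\Xi$ and $S$ anticommute with $U$.

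\subsection{Deformations}

A norm-continuous family of Hamiltonians $H_t$, $0\le t\le1$, with the same symmetry operators is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $E_{\rm F}$ lies in a spectral gap of every $H_t$;
\item[(b)] every $H_t$ satisfies Assumption~\ref{ass}, with the same $C,\kappa,\nu$.
\end{itemize}
An index is \emph{stable} if it is constant along every admissible family. By (a), a stable index is unchanged by any symmetric finite-range perturbation whose norm is less than the distance from $E_{\rm F}$ to the spectrum. This is the continuity asserted in \cite{KK}.

\section{Main Results}
\label{Sec:main}\label{sec:results}

Table~\ref{table} is the periodic table of \cite{KK}, with the real classes numbered by $s\in\ze/8\ze$. Assumption~\ref{ass} is in force from now on.

\begin{table}[ht]
\begin{tabular}{c|cccccccc}
\hline\hline
class & AI & BDI & D & DIII & AII & CII & C & CI\\
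$s$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
$\Theta^2$ & $+1$ & $+1$ & & $-1$ & $-1$ & $-1$ & & $+1$\\
$\Xi^2$ & & $+1$ & $+1$ & $+1$ & & $-1$ & $-1$ & $-1$\\
\hline\hline
\end{tabular}

\medskip
\begin{tabular}{c|cccccccc}
\hline\hline
$s-d \bmod 8$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
entry & $\ze$ & $\ze_2$ & $\ze_2$ & & $2\ze$ & & & \\
\hline\hline
\end{tabular}
\medskip
\caption{The real classes and their entries. Class A (no symmetry) has the entry $\ze$ for even $d$, and class AIII (only $S$) has the entry $\ze$ for odd $d$. Their other entries are empty.}
\label{table}
\end{table}

Let $n=\lfloor d/2\rfloor$. Let $\gamma^{(1)},\dots,\gamma^{(2n+1)}$ be anticommuting self-adjoint unitaries on $\co^{2^n}$, oriented so that
\begin{equation}
\label{orient}
\gamma^{(1)}\gamma^{(2)}\cdots\gamma^{(2n+1)}=(-1)^{n+d+1}\,i^n
\end{equation}
(see Appendix~\ref{app:gamma}). Fix $a\in\re^d\setminus\ze^d$. The Dirac operator on $\ell^2(\ze^d,\co^M)\otimes\co^{2^n}$ is multiplication by
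\[
D(x)=\sum_{j=1}^d e^{(j)}(x)\gamma^{(j)},\qquad e(x)=\frac{x-a}{|x-a|}.
\]
Let $\vartheta^{(j)}(x)$ be $1$ if $x^{(j)}\ge a^{(j)}$ and $0$ otherwise, and let $J^{(j)}=i[H,\vartheta^{(j)}]$ be the current. The Chern numbers are multiples of
\begin{align*}
\Ch(Q)&=\sum_\sigma(-1)^\sigma\Tr\, Q\,[\vartheta^{(\sigma_1)},P]\cdots[\vartheta^{(\sigma_d)},P],\\
I(Q)&=\sum_\sigma(-1)^\sigma\oint dz_1\cdots\oint dz_d\\
&\qquad\times\Tr\, Q\,R(z_1)J^{(\sigma_1)}R(z_1)\cdots R(z_d)J^{(\sigma_d)}R(z_d).
\end{align*}
Here $\sigma$ runs over the permutations of $1,\dots,d$, and the traces are over $\ell^2(\ze^d,\co^M)$. The second expression is used when $E_{\rm F}$ lies in a spectral gap, with the contour of \eqref{riesz}. For the operators $A$ specified below, we put
\[
\Ind=\tfrac12\bigl\{\dim\ker(A-1)-\dim\ker(A+1)\bigr\}.
\]

\subsection{Index Theorems in Even Dimensions}

Let $d=2n$ and $A=\gamma^{(2n+1)}(P-DPD)$.

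\begin{thm}
\label{thm1}
The number $\Ind$ is a stable integer, and
\[
\Ind=-\frac{(2\pi i)^n}{n!}\Ch(P).
\]
If $E_{\rm F}$ lies in a spectral gap, then also
\[
\Ind=\frac{(-1)^{n-1}}{n!\,(2\pi i)^n}\,I(P).
\]
The index is even in the entries $2\ze$ and zero in the empty entries.
\end{thm}

\begin{thm}
\label{thm2}
In the entries $\ze_2$ one has $\Ind=0$, and
$\Ind_2=\frac12\dim\ker(A-1)\bmod2$ is stable.
\end{thm}

\subsection{Index Theorems in Odd Dimensions}

Let $d=2n+1$. In the classes without chiral symmetry, let $A=P-DPD$.

\begin{thm}
\label{thm3}
Without chiral symmetry, $\Ind=0$. In the entries $\ze_2$, the parity
$\Ind_2=\dim\ker(A-1)\bmod2$ is stable.
\end{thm}

In the classes with chiral symmetry, let $A=S(\mathcal P_{\rm D}-U\mathcal P_{\rm D}U)$, where $\mathcal P_{\rm D}=(1+D)/2$.

\begin{thm}
\label{thm4}
With chiral symmetry, $\Ind$ is a stable integer, and
\[
\Ind=\frac{(4\pi i)^n}{(2n+1)!!}\Ch(SU).
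\]
If $E_{\rm F}$ lies in a spectral gap, then also
\[
\Ind=\frac{i^n}{2\,\pi^{n+1}(2n+1)!!}\,I(SU).
\]
The index is even in the entries $2\ze$ and zero in the empty entries.
\end{thm}

\begin{thm}
\label{thm5}
In the entries $\ze_2$ with chiral symmetry one has $\Ind=0$, and
$\Ind_2=\frac12\dim\ker(A-1)\bmod2$ is stable.
\end{thm}

\begin{rem}
(i) These are Theorems 1--5 of \cite{KK}, under a weaker hypothesis. As there, the theorems do not say that the indices separate all phases, or that no other invariant exists in an empty entry. For such completeness results see \cite{CS}.

(ii) Reversing the signs of all the gamma matrices reverses $\Ind$, so an orientation has to be fixed. The choice \eqref{orient} is the one for which the constants printed in \cite{KK} hold. The explicit matrices in Appendix A of \cite{KK} have product $i^n$. With those matrices the index formulas need an extra minus sign when $d\equiv0,3\pmod4$.
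\end{rem}

\section{The Index Formula in All Dimensions}
\label{sec:formula}

\subsection{Index}
\label{sec:index}

We treat the three settings together by means of the following notation.
\[
\begin{array}{ll|ccc}
&&X&Y&\Gamma\\ \hline
{\rm(E)}&d\text{ even}&-U&D&\gamma^{(2n+1)}\\
{\rm(S)}&d\text{ odd, chiral}&D&U&S\\
{\rm(N)}&d\text{ odd, not chiral}&-U&D&\text{none}
\end{array}
\]
Put
\[
F=\tfrac12(X-YXY),\qquad L=\tfrac12(XY+YX),\qquad K=\tfrac12[U,D].
\]
Then $A=\Gamma F$ in cases (E) and (S), and $A=F$ in case (N). Since $X$ and $Y$ are self-adjoint unitaries, multiplying out gives
\begin{equation}
\label{alg}
[L,X]=[L,Y]=0,\qquad FY=-YF,\qquad F^2+L^2=1,\qquad F=\pm KY.
\end{equation}
This is the algebra of a pair of projections \cite{ASS2}. The self-adjoint unitary $\Gamma$ commutes with $X$ and anticommutes with $Y$. Hence it commutes with $F$ and anticommutes with $L$. By Lemma~\ref{lem:est} in Appendix~\ref{app:est}, $K$ is compact and $K^{d+1}$ is trace class.

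For $0<\lambda\le1$, the space $V_\lambda=\ker(F-\lambda)$ is therefore finite dimensional. It is invariant under $L$, and $L^2=1-\lambda^2$ on it. In cases (E) and (S), let $V_\lambda^\pm$ be the subspace of $V_\lambda$ on which $\Gamma=\pm1$. Since $Y$ reverses both $F$ and $\Gamma$, we have $\ker(A\mp1)=V_1^\pm\oplus YV_1^\pm$. Thus
\begin{equation}
\label{indV}
\Ind=\dim V_1^+-\dim V_1^-,\qquad \Ind_2=\dim V_1^+\bmod2 .
\end{equation}
In case (N) we set $V_\lambda^+=V_\lambda$, so that the second formula remains true. In that case $\Ind=0$, because $Y$ anticommutes with $A$. For the rest of this section we are in case (E) or (S).

\begin{lem}
\label{lem:trace}
Let $Z=(-1)^{n+d}\,\Gamma DK^{d+1}$. Then $\Ind=\frac12\Tr Z$.
\end{lem}

\begin{proof}
The operator $L$ commutes with $D$ and $K$ and anticommutes with $\Gamma$, so it anticommutes with $Z$. Hence $Z$ interchanges the positive and negative spectral subspaces of $L$, and only $\ker L$ contributes to the trace. On $\ker L$ we have $UD=-DU$, so that $F=X$, $K=UD$ and $K^2=-1$. There $Z=\Gamma DUD=-\Gamma U$ for even $d$, and $Z=\Gamma D$ for odd $d$. In both cases $Z=\Gamma X=A$ on $\ker L$. Finally, $\ker L=\ker(A^2-1)$ by \eqref{alg}.
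\end{proof}

\subsection{Topological Invariant}

Write $\Gamma=G\otimes\Gamma'$, where $(G,\Gamma')=(1,\gamma^{(2n+1)})$ for even $d$ and $(G,\Gamma')=(S,1)$ for odd $d$. Then
\begin{equation}
\label{signs}
GU=(-1)^dUG,\qquad \Gamma'D=(-1)^{d+1}D\Gamma'.
\end{equation}
To a tuple of sites $\bx=(x_0,\dots,x_d)$ we attach the weight
\[
c(\bx)=\tr\bigl[G\,U(x_0,x_1)U(x_1,x_2)\cdots U(x_d,x_0)\bigr].
\]
Following \cite{Drouot}, we call a function $\varphi$ of a tuple of sites \emph{controlled} if, for some $C$ and $p$,
\[
|\varphi(\bx)|\le C(1+\diam\bx)^p\,\langle x_0\rangle^{-d-1}.
\]
Since $\langle x_i\rangle\le(1+\diam\bx)\langle x_j\rangle$, any other site of the tuple could replace $x_0$, and $\varphi$ stays controlled when regarded as a function of more sites. A bounded function is controlled if it vanishes unless $|x_0-a|\le C\diam\bx$. By Lemma~\ref{lem:est}, the sum
\[
\W(\varphi)=\sum_{\bx}c(\bx)\varphi(\bx)
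\]
converges absolutely for controlled $\varphi$.

For $\bv=(v_0,\dots,v_d)$ with $v_i\in\re^d$, the oriented volume
\[
\Vol(\bv)=\frac1{d!}\det(v_1-v_0,\,v_2-v_1,\dots,v_d-v_{d-1})
\]
is an alternating function of the vertices. For $f:\ze^d\to\re^d$ we write $f(\bx)=(f(x_0),\dots,f(x_d))$, and $\Vol f$ for the function $\bx\mapsto\Vol(f(\bx))$. We need the map $e$, with values on the unit sphere, and the map $\vartheta=(\vartheta^{(1)},\dots,\vartheta^{(d)})$, with values at the corners of $[0,1]^d$.

\begin{lem}
\label{lem:volumes}
The functions $\Vol e$ and $\Vol\vartheta$ are controlled. With $b=(-1/2)^d\,d!$,
\[
\Ind=\tfrac12(2i)^n\,b\,\W(\Vol e),\qquad \Ch(GU)=b\,\W(\Vol\vartheta).
\]
\end{lem}

\begin{proof}
The blocks of $K$ are $K(x,y)=\frac12U(x,y)\otimes(D(y)-D(x))$, and
\begin{equation}
\label{lip}
\|D(x)-D(y)\|=|e(x)-e(y)|\le\frac{2|x-y|}{|x-a|}.
\end{equation}
Write $D_i=D(x_i)$ and $\Pi=(D_1-D_0)\cdots(D_d-D_{d-1})$. Expanding in the position basis gives
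\[
\Tr Z=(-1)^{n+d}\,2^{-d-1}\,\W(\varphi),\qquad \varphi(\bx)=\tr\bigl[\Gamma'D_0\Pi\,(D_0-D_d)\bigr].
\]
The expansion converges absolutely, since the product of the norms of the $d+1$ differences is controlled by \eqref{lip}. In particular $\varphi$ is controlled.

From $D_i^2=1$ we get $D_{i-1}(D_i-D_{i-1})=-(D_i-D_{i-1})D_i$, and hence $D_0\Pi D_d=(-1)^d\Pi$. By \eqref{signs} we also have $\tr\Gamma'D_0\Pi D_0=(-1)^{d+1}\tr\Gamma'\Pi$. Therefore
\[
\varphi=2(-1)^{d+1}\tr\Gamma'\Pi .
\]
Consider $\tr\Gamma'\gamma^{(j_1)}\cdots\gamma^{(j_d)}$ with $1\le j_k\le d$. If some $l\le d$ is missing among the $j_k$, then $\gamma^{(l)}$ anticommutes with the product, and the trace vanishes. Otherwise $j$ is a permutation, and by \eqref{orient} the trace is its sign times $(-1)^{n+d+1}(2i)^n$. Thus $\tr\Gamma'\Pi$ is a determinant, and
\[
\varphi=2(-1)^n(2i)^n\,d!\,\Vol e .
\]
This shows that $\Vol e$ is controlled. With Lemma~\ref{lem:trace} it gives the first formula.

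Next, $[\vartheta^{(j)},P](x,y)=-\frac12(\vartheta^{(j)}(x)-\vartheta^{(j)}(y))U(x,y)$. With $x_{d+1}=x_0$, we obtain
\[
\Ch(GU)=(-\tfrac12)^d\sum_{\bx}c(\bx)\sum_\sigma(-1)^\sigma\prod_{k=1}^d\bigl(\vartheta^{(\sigma_k)}(x_k)-\vartheta^{(\sigma_k)}(x_{k+1})\bigr).
\]
Each product vanishes unless $|x_0^{(j)}-a^{(j)}|\le\diam\bx$ for all $j$, so it is controlled. The sum over $\sigma$ equals
\[
(-1)^d\,d!\,\Vol\bigl(\vartheta(x_1),\dots,\vartheta(x_d),\vartheta(x_0)\bigr)=d!\,\Vol(\vartheta(\bx)).\qedhere
\]
\end{proof}

\subsection{The Ball and the Cube}

Let $B_r$ be the ball of radius $r$ about $0$ in $\re^d$, and let $|B_r|$ be its volume. The index theorem now reduces to the following statement.

\begin{prop}
\label{prop:ball}
$\W(\Vol e)=|B_1|\,\W(\Vol\vartheta)$.
\end{prop}

For $d=1$ this is immediate, since $e=2\vartheta-1$ and $|B_1|=2$. Let $d\ge2$, and let $\partial_i$ delete the entry with index $i$ from a tuple. We first show that the weights form a closed chain, as in \cite{Kitaev,Roe,Drouot}.

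\begin{lem}
\label{lem:closed}
If $\psi$ is a controlled alternating function of $d$ sites, then $\W(\psi\circ\partial_i)=0$ for $i=0,\dots,d$.
\end{lem}

\begin{proof}
Sum over $x_i$ first. Since $U^2=1$ and $UGU=(-1)^dG$, the sum $\sum_{x_i}c(\bx)$ vanishes unless $x_{i-1}=x_{i+1}$, with indices taken modulo $d+1$. As $d\ge2$, these are two different arguments of $\psi$. So $\psi(\partial_i\bx)=0$ when they coincide.
\end{proof}

To count the simplices that cover the origin, we use the function
\[
\chi(\bv)=\sgn\Vol(\bv)\,\lim_{r\downarrow0}\frac{|\conv(\bv)\cap B_r|}{|B_r|},
\]
a version of Sullivan's cocycle \cite{Sullivan}. The ratio is constant for small $r$. The function $\chi$ is alternating, is bounded by $1$, and vanishes unless $0\in\conv(\bv)$. Write $\bv-y=(v_0-y,\dots,v_d-y)$. For almost every $y$, $\chi(\bv-y)$ is $\sgn\Vol(\bv)$ times the indicator function of $\conv(\bv)$ at $y$. Hence
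\begin{equation}
\label{slice}
\int\chi(\bv-y)\,dy=\Vol(\bv),\qquad\int|\chi(\bv-y)|\,dy=|\Vol(\bv)|.
\end{equation}
Moreover, for any tuple $\mathbf w$ of $d+2$ points of $\re^d$,
\begin{equation}
\label{cocycle}
\sum_{i=0}^{d+1}(-1)^i\chi(\partial_i\mathbf w)=0.
\end{equation}
Indeed, every smooth $d$-form on $\re^d$ is closed, so by Stokes' theorem its integral over the boundary of the affine simplex $\mathbf w$ is zero. The alternating sum of the signed indicator functions of the faces therefore vanishes almost everywhere. Averaging this sum over $B_r$ gives \eqref{cocycle}.

Call a map $f:\ze^d\to\re^d$ \emph{outward} if it is bounded and $\inf_x e(x)\cdot f(x)>0$.

\begin{lem}
\label{lem:outward}
For outward $f$, the function $\chi f:\bx\mapsto\chi(f(\bx))$ is controlled, and $N=\W(\chi f)$ does not depend on $f$.
\end{lem}

\begin{proof}
Let $f$ and $g$ be outward. Choose $\beta,\delta>0$ with $|f|,|g|\le\beta$ and $e\cdot f,\,e\cdot g\ge\delta$. For any tuple $\bx$, the bound \eqref{lip} gives
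\[
e(x_0)\cdot f(x_i)\ge\delta-2\beta\,\frac{\diam\bx}{|x_0-a|},
\]
and likewise for $g$. If $|x_0-a|>(2\beta/\delta)\diam\bx$, then all the points $f(x_i)$ and $g(x_i)$ lie in an open half-space whose boundary contains $0$. In that case $\chi$ vanishes on every tuple formed from them. Thus $\chi f$ and $\chi g$ are controlled.

Fix a total order on $\ze^d$. On increasing $d$-tuples put
\[
\psi(x_0,\dots,x_{d-1})=\sum_{j=0}^{d-1}(-1)^j\chi\bigl(f(x_0),\dots,f(x_j),g(x_j),\dots,g(x_{d-1})\bigr),
\]
and extend $\psi$ to an alternating function. It is controlled for the same reason. We claim the prism identity
\begin{equation}
\label{prism}
\chi g-\chi f=\sum_{i=0}^d(-1)^i\,\psi\circ\partial_i .
\end{equation}
Both sides are alternating, so we may take $\bx$ increasing. Apply \eqref{cocycle} to $(f(x_0),\dots,f(x_j),g(x_j),\dots,g(x_d))$, multiply by $(-1)^j$, and sum over $j=0,\dots,d$. The terms which delete $f(x_j)$ or $g(x_j)$ telescope to $\chi(g(\bx))-\chi(f(\bx))$. For fixed $i$, the terms with $j\ne i$ which delete the image of $x_i$ add up to $-(-1)^i\psi(\partial_i\bx)$. This proves \eqref{prism}, and Lemma~\ref{lem:closed} gives $\W(\chi g)=\W(\chi f)$.
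\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Let $f$ be $e$ or $\vartheta$. Since $\Vol f$ is controlled, \eqref{slice} and Fubini's theorem give
\[
\W(\Vol f)=\int_{\re^d}\W\bigl(\chi(f-y)\bigr)\,dy .
\]
For $f=e$, the integrand is zero if $|y|>1$. If $|y|<1$, then $e\cdot(e-y)\ge1-|y|$, so $e-y$ is outward and the integrand is $N$. For $f=\vartheta$, the integrand is zero if $y\notin[0,1]^d$. If $y\in(0,1)^d$, then
\[
e\cdot(\vartheta-y)\ge\sum_j|e^{(j)}|\min\{y^{(j)},1-y^{(j)}\}\ge\min_j\min\{y^{(j)},1-y^{(j)}\},
\]
so $\vartheta-y$ is outward and the integrand is again $N$. Hence $\W(\Vol e)=|B_1|N$ and $\W(\Vol\vartheta)=N$.
\end{proof}

\subsection{Proof of the Formulas in Theorems~\ref{thm1} and \ref{thm4}}

Lemma~\ref{lem:volumes} and Proposition~\ref{prop:ball} give
\[
\Ind=\tfrac12(2i)^n\,|B_1|\,\Ch(GU).
\]
For $d=2n+1$ we have $|B_1|=2^{n+1}\pi^n/(2n+1)!!$ and $G=S$. This is the first formula of Theorem~\ref{thm4}.

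For $d=2n$ we have $|B_1|=\pi^n/n!$ and $\Ch(U)=\Ch(1)-2\Ch(P)$. Each trace in $\Ch(1)$ is an absolutely convergent sum over closed paths, so it is unchanged by a cyclic shift of the $d$ commutators. This shift is an odd permutation, and hence $\Ch(1)=0$. We obtain the first formula of Theorem~\ref{thm1}.

In a spectral gap, $[\vartheta^{(j)},R(z)]=iR(z)J^{(j)}R(z)$, and \eqref{riesz} gives
\[
[\vartheta^{(j)},P]=\frac1{2\pi}\oint R(z)J^{(j)}R(z)\,dz .
\]
By the Combes--Thomas estimate, Lemma~\ref{lem:est}(ii) applies to the resolvents uniformly on the contour. So the integrals may be taken outside the trace, and $\Ch(Q)=(2\pi)^{-d}I(Q)$ for $Q=P$ and $Q=SU$. This gives the second formula of each theorem.\qed

\section{Periodic Table}
\label{sec:table}

\subsection{Signatures of Operators}

Let $q(m)=(-1)^{m(m-1)/2}$. This function has period $4$, with values $1,1,-1,-1$ at $m=0,1,2,3$, and it satisfies $q(k+l)=(-1)^{kl}q(k)q(l)$. We say that an antiunitary symmetry $T_m$ has \emph{type} $m\in\ze/4\ze$ if
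\[
T_mU=(-1)^mUT_m,\qquad T_m^2=q(m).
\]
By Table~\ref{table}, class $s=2m$ has a symmetry of type $m$. Class $s=2m+1$ has symmetries $T_m$ and $T_{m+1}=ST_m$ of types $m$ and $m+1$. In the latter case $(ST_m)^2=q(m+1)$ gives $T_mS=(-1)^mST_m$.

By Appendix~\ref{app:gamma}, there is an antiunitary $\mathcal C$ on $\co^{2^n}$ with
\begin{equation}
\label{conj}
\mathcal C\gamma^{(j)}=(-1)^n\gamma^{(j)}\mathcal C\quad(1\le j\le2n+1),\qquad\mathcal C^2=q(-n).
\end{equation}

\begin{lem}
\label{lem:T}
Let $H$ have a symmetry of type $m$, where $s=2m+1$ in case {\rm(S)}. Put $k=m-n$. Then there is an antiunitary $T$ with
\[
T^2=q(k),\qquad TF=FT,\qquad TL=(-1)^kLT,\qquad T\Gamma=(-1)^k\Gamma T,
\]
where the last relation is omitted in case {\rm(N)}.
\end{lem}

\begin{proof}
Let $\tilde T=T_m\otimes\mathcal C$. Then $\tilde T^2=q(m)q(-n)=(-1)^{mn}q(k)$, and
\[
\tilde TX=\xi X\tilde T,\qquad\tilde TY=\eta Y\tilde T,\qquad\tilde T\Gamma=\eta\Gamma\tilde T .
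\]
Here $(\xi,\eta)=((-1)^m,(-1)^n)$ in cases (E) and (N), and the two signs are interchanged in case (S). In particular $\xi\eta=(-1)^k$, and $\tilde T$ commutes with $F$ and $L$ up to the signs $\xi$ and $\xi\eta$.

Take $T=\tilde T$ if $\xi=1$, and $T=\tilde TY$ if $\xi=-1$. The three commutation relations follow, because $Y$ commutes with $L$ and anticommutes with $F$ and $\Gamma$. Finally $(\tilde TY)^2=\eta\tilde T^2$. So $T^2=-\tilde T^2$ if $\xi=\eta=-1$, that is, if $mn$ is odd, and $T^2=\tilde T^2$ otherwise.
\end{proof}

The factor $Y$ implements the sign rule for graded tensor products \cite{ABS}. Products of this kind occur in individual cases in \cite{KK,GSB}.

\subsection{The Entries}

We use Kramers' argument in the following form. If an antilinear map of $\co^r$ squares to a negative number $-\rho$, then $r$ is even. Indeed, its matrix $\Lambda$ satisfies $\Lambda\overline\Lambda=-\rho$, so that $|\det\Lambda|^2=(-\rho)^r$.

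Suppose first that $s-d$ is odd, or that we are in an empty entry of class A or AIII. Then we are in case (N), or in case (E) with a chiral symmetry. So $Y$ or $S$ anticommutes with $A$, and $\Ind=0$.

For a real class, apply Lemma~\ref{lem:T} with $m=\lfloor s/2\rfloor$ in case (S), and with $m=\lceil s/2\rceil$ in the other cases. Then $s-d$ is $2k$ or $2k-1$ modulo $8$, and the table is read off from \eqref{indV} as follows.
\begin{itemize}
\item If $s-d\equiv2$ or $6$, then $k$ is odd. So $T$ maps $V_1^+$ onto $V_1^-$, and $\Ind=0$.
\item If $s-d\equiv4$, then $k\equiv2$. So $T$ preserves $V_1^\pm$ and $T^2=-1$. Both dimensions are even, and $\Ind\in2\ze$.
\item If $s-d\equiv1$ or $2$, then $k\equiv1$. So $TL$ preserves $V_\lambda^+$, and on this space $(TL)^2=-T^2L^2=-(1-\lambda^2)$. Therefore
\begin{equation}
\label{kramers}
\dim V_\lambda^+\ \text{is even for }0<\lambda<1\text{ in every entry }\ze_2 .
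\end{equation}
\end{itemize}
This proves all the assertions of Theorems~\ref{thm1}--\ref{thm5} other than stability.

\begin{rem}
The same argument shows that $\dim V_1^+$ is even in the empty entries $s-d\equiv3,5$, as was found in \cite{KK}. In case (N) we have $k\equiv2$ or $3$, so $T^2=-1$ on $V_1$. In case (E), one of the two symmetries of the class has $k\equiv2$.
\end{rem}

\section{Homotopy Argument}
\label{sec:homotopy}

Let $H_t$ be an admissible family. We first show that $F_t$ is norm continuous. Under condition (a) this follows from \eqref{riesz}.

Under condition (b) we use a standard fact \cite[Theorem VIII.24]{RS}: if self-adjoint operators converge in norm, then their spectral projections for an interval converge strongly, provided that the end points are not eigenvalues of the limit. Thus $U_t$ is strongly continuous, and each block of $K_t$ is continuous in $t$. The bound \eqref{Kbound} below is uniform in $t$. Applying \eqref{diag} to $K_t-K_{t_0}$, we see by dominated convergence that $K_t$ is norm continuous. Now $F_t=\pm K_tY_t$, where $K_t$ is compact and $Y_t$ is a strongly continuous self-adjoint unitary. Hence $F_t$ is norm continuous.

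The remaining step is the usual one \cite{RSB,GSB,KK}. Fix $t_0$, and choose $\lambda_0\in(0,1)$ outside the spectrum of the compact operator $F_{t_0}$. For $t$ near $t_0$, the spectral projection of $F_t$ for $(\lambda_0,1]$ has finite rank, is norm continuous, and commutes with $\Gamma$ when $\Gamma$ is present. So the numbers
\[
w^\pm(t)=\sum_{\lambda_0<\lambda\le1}\dim V_\lambda^\pm(t)
\]
are constant near $t_0$. In case (N) only $w^+$ is defined.

In cases (E) and (S), $L$ maps $V_\lambda^+$ bijectively onto $V_\lambda^-$ for $\lambda<1$. Hence $\Ind=w^+-w^-$ by \eqref{indV}. In the entries $\ze_2$, \eqref{kramers} gives $\Ind_2=w^+\bmod2$. Both indices are thus locally constant in $t$, and therefore constant. The proofs of Theorems~\ref{thm1}--\ref{thm5} are complete.\qed

\appendix

\section{Gamma Matrices}
\label{app:gamma}

In terms of the Pauli matrices, put
\[
\gamma^{(2l-1)}=1^{\otimes(l-1)}\otimes\sigma_1\otimes\sigma_3^{\otimes(n-l)},\qquad
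\gamma^{(2l)}=1^{\otimes(l-1)}\otimes\sigma_2\otimes\sigma_3^{\otimes(n-l)}
\]
for $1\le l\le n$, and $\gamma^{(2n+1)}=\sigma_3^{\otimes n}$. Their ordered product is $i^n$. Multiplying each of them by $(-1)^{n+d+1}$ achieves \eqref{orient}.

The matrices with odd index are real, and those with even index are imaginary. Let $\mathcal C$ be complex conjugation followed by $\Omega=\gamma^{(2)}\gamma^{(4)}\cdots\gamma^{(2n)}$. Moving $\Omega$ past $\gamma^{(j)}$ gives the sign $(-1)^n$ for odd $j$ and $(-1)^{n-1}$ for even $j$. This yields the first relation in \eqref{conj}. The second follows from $\mathcal C^2=\Omega\overline\Omega=(-1)^n\Omega^2=(-1)^{n(n+1)/2}$.

\section{Summability and Trace Class}
\label{app:est}

\begin{lem}
\label{lem:est}
Let the blocks of $Q_0,\dots,Q_d$ obey the bound \eqref{decay}, with $\mu=(d+1)\nu<1$.
\begin{itemize}
\item[(i)] For a controlled function $\varphi$ of $\bx=(x_0,\dots,x_{d+1})$,
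\[
\sum_{\bx}|\varphi(\bx)|\prod_{i=0}^d\|Q_i(x_i,x_{i+1})\|<\infty .
\]
In particular, the sum over closed paths, $x_{d+1}=x_0$, is finite.
\item[(ii)] The operator $Q_0[\vartheta^{(\sigma_1)},Q_1]\cdots[\vartheta^{(\sigma_d)},Q_d]$ is trace class. Its trace is the absolutely convergent sum over closed paths, with a majorant that depends only on the constants in \eqref{decay}.
\item[(iii)] The operator $K$ lies in the Schatten class of order $d+1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The length of the path is at least $\diam\bx$. So the summand is at most $C\langle x_0\rangle^{\mu-d-1}(1+\diam\bx)^{p+\mu}e^{-\kappa\diam\bx}$. Sum first over $x_1,\dots,x_{d+1}$ and then over $x_0$, using $\mu<1$.

(ii) The product of the $d$ differences of step functions is bounded by $1$, and it vanishes unless $|x_0-a|\le\sqrt d\,\diam\bx$. So it is controlled. By (i), the matrix elements of the operator are absolutely summable, which implies that it is trace class.

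(iii) By \eqref{decay} and \eqref{lip},
\begin{equation}
\label{Kbound}
\|K(x,x+h)\|\le C\,|h|\,e^{-\kappa|h|}\langle x\rangle^{\nu-1}.
\end{equation}
As in \cite{AG}, we split $K$ into its diagonals $y=x+h$. Each diagonal is a shift times a block diagonal operator, so the triangle inequality for the Schatten norm gives
\begin{equation}
\label{diag}
\|K\|\le\|K\|_{d+1}\le C\sum_{h}\Bigl(\sum_x\|K(x,x+h)\|^{d+1}\Bigr)^{1/(d+1)}.
\end{equation}
The right-hand side is finite by \eqref{Kbound}, since $(1-\nu)(d+1)>d$.
\end{proof}

\end{document}
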